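\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\G}{\mathrm{G}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sW}{\mathsf{W}}
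\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\Div}{\mathrm{Div}}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\IndPerf}{IndPerf}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Nrd}{Nrd}

\title[Categorical local Langlands and Eisenstein series]{Categorical local Langlands with torsion coefficients and Eisenstein series for $\GL_n$}
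\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC class: 11S37}

\begin{document}

\begin{abstract}
We give a short proof of Nguyen's theorem that the categorical local Langlands conjecture for $\GL_n$ with $\overline{\F}_\ell$-coefficients holds over the components of the stack of $L$-parameters on which inertia acts without multiplicities. The spectral action is computed from a Leibniz rule for the standard Hecke operator on Eisenstein series. The cohomological degrees come from a weak Lefschetz theorem in a Banach--Colmez space. The argument involves no global Shimura variety, no Hodge--Newton decomposition, and no classification of the representations of non-split inner forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix distinct primes $p$ and $\ell$ and a finite extension $F$ of $\Q_p$. Put $\Lambda=\overline{\F}_\ell$ and $\G=\GL_{n,F}$. Let $\Bun_n$ be the stack of rank $n$ bundles on the Fargues--Fontaine curve, and let $\Par_n=[Z^1(W_F,\GL_n)_\Lambda/\GL_n]$ be the stack of $L$-parameters. By \cite{FS}, perfect complexes on $\Par_n$ act on the derived category $\D(\Bun_n)$ of sheaves of $\Lambda$-modules. This is the spectral action, written $\star$. A generic character $\psi$ of a maximal unipotent subgroup $\mathrm{U}(F)$ gives the Whittaker sheaf
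\[
\cW_\psi=i_{1!}\cInd_{\mathrm{U}(F)}^{\G(F)}\psi,
\]
supported on the stratum of the trivial bundle. The categorical local Langlands conjecture describes $\D(\Bun_n)$ in terms of the functor $\mathcal{M}\mapsto\mathcal{M}\star\cW_\psi$. It can be studied over one connected component of $\Par_n$ at a time.

\subsection{Main results}

Let $\phi=\phi_1\oplus\dots\oplus\phi_r$, where $\phi_i$ is an irreducible representation of $W_F$ over $\Lambda$ of dimension $n_i$ and $\sum n_i=n$. Throughout the paper we assume:
\begin{enumerate}
\item[(A1)] for $i\neq j$, the representation $\phi_i$ is not an unramified twist of $\phi_j$.
\end{enumerate}
The component $C_\phi$ of $\Par_n$ through $\phi$ has the form $[\Spec A_\phi/\Gm^r]$, with trivial action (proposition \ref{prop:component}). So every character $\chi=(d_1,\dots,d_r)\in\Z^r$ of $\Gm^r$ defines a line bundle $\cL^\chi$ on $C_\phi$. We write $\D^{C_\phi}(\Bun_n)$ for the direct factor of $\D(\Bun_n)$ cut out by $C_\phi$.

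Let $\E(m,d)$ be the semistable bundle of rank $m$ and degree $d$, and $J(m,d)$ its automorphism group. Define $b_\chi\in B(\G)$ by
\[
\E_{b_\chi}=\E(n_1,d_1)\oplus\dots\oplus\E(n_r,d_r).
\]
Then $\prod_iJ(n_i,d_i)$ is a Levi subgroup of $J_\chi=\G_{b_\chi}(F)$. We will see that $J(n_i,d_i)$ has exactly one irreducible representation $\pi_{i,d_i}$ with Fargues--Scholze parameter $\phi_i$, and that the normalized induction $\pi_\chi$ of $\boxtimes_i\pi_{i,d_i}$ to $J_\chi$ is irreducible. Let $\Rep(\fs_\chi)$ be the block of $\Rep(J_\chi)$ containing $\pi_\chi$. Finally, put
\[
i^{\ren}_{b!}=i_{b!}(\delta_b^{-1/2}\otimes-)[-\langle2\rho,\nu_b\rangle],\qquad \cF_\chi=i^{\ren}_{b_\chi!}\pi_\chi .
\]
Our purpose is to give a simple proof of the following result of Nguyen \cite[Theorems 1.1 and 7.6]{Ngu25}.

\begin{theorem}\label{thm:main}
Suppose that $\phi$ satisfies \textup{(A1)}.
\begin{enumerate}
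\item There are orthogonal decompositions
\[
\D^{C_\phi}(\Bun_n)\simeq\prod_{\chi\in\Z^r}i^{\ren}_{b_\chi!}\D(\Rep(\fs_\chi)),\qquad
\D^{C_\phi}(\Bun_n)^\omega\simeq\bigoplus_{\chi\in\Z^r}i^{\ren}_{b_\chi!}\D(\Rep(\fs_\chi))^\omega .
\]
\item The functor $\mathcal{M}\mapsto\mathcal{M}\star\cW_\psi$ gives equivalences
\[
\IndPerf(C_\phi)\simeq\D^{C_\phi}(\Bun_n),\qquad \Perf(C_\phi)\simeq\D^{C_\phi}(\Bun_n)^\omega .
\]
\item The block $\Rep(\fs_\chi)$ has a finitely generated projective generator $\Pi_\chi$ with endomorphism ring $A_\phi$, so it is equivalent to the category of $A_\phi$-modules. The residue field of $A_\phi$ at a parameter $\phi'\in C_\phi(\Lambda)$ corresponds to the irreducible object with parameter $\phi'$. For every complex $N$ of $A_\phi$-modules,
\[
(\cL^\chi\otimes_{A_\phi}N)\star\cW_\psi\simeq i^{\ren}_{b_\chi!}(\Pi_\chi\otimes_{A_\phi}N).
\]
In particular $\cL^\chi\star\cF_0\simeq\cF_\chi$.
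\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Ngu25} the group is $\Res_{F/\Q_p}\GL_n$, with $F$ unramified and $p,\ell$ odd. That case is included (remark \ref{rem:weil}). The result is phrased there with bounded coherent complexes, which need not be perfect if $A_\phi$ is non-reduced. By (3), they correspond to the finite sums of objects $i^{\ren}_{b_\chi!}V$, where $V\in\D(\Rep(\fs_\chi))$ is bounded with finitely generated cohomology. So that form of the theorem is included as well. The analogue for $\overline{\Q}_\ell$-coefficients is the subject of the earlier paper \cite{Ngu23}. We neither use it nor reprove it.
\end{remark}

\subsection{Some ideas of the proof}

We know of two earlier proofs. One is in \cite{Ngu25}. The other is due to Zou \cite{Zou25}, whose theorem is more general: it allows integral coefficients and all parameters of Langlands--Shahidi type. Both follow \cite[\S6]{Ngu23} and compute the spectral action stalk by stalk. This takes an induction that analyzes which modifications of a non-semistable bundle can occur, and treats them by Hodge--Newton decompositions of spaces of shtukas. To find the cohomological degree when $r=1$, Nguyen uses Mantovan's formula for a compact Shimura variety. Zou lifts to characteristic $0$ and applies a theorem of Hansen \cite{Han}, whose proof is partly global. More recent work treats $\overline{\Q}_\ell$-coefficients, subject to a compatibility with Eisenstein series \cite{HaM26}, and tame parameters \cite{GHILZ}. We use none of these results.

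Our proof has three steps.

\smallskip
\noindent\emph{The spectral action.}
Let $\T$ be the Hecke operator of the standard representation, and let $\Eis(B_1,\dots,B_r)$ be the Eisenstein series of sheaves $B_i$ on $\Bun_{n_i}$. Stratifying a projective space by a flag shows that $\T\Eis(B_1,\dots,B_r)$ is filtered by shifts of the objects $\Eis(B_1,\dots,\T B_j,\dots,B_r)$. Under (A1), inertia tells these pieces apart, so $\cL^\chi$ commutes with $\Eis$ up to an explicit shift. The relevant part of $\cW_\psi$ is an Eisenstein series for \emph{every} ordering of the $\phi_i$. Given $\chi$, we choose the ordering in which the slopes $d_i/n_i$ decrease. The Eisenstein series is then visibly supported on the single stratum $b_\chi$.

Filtrations of this kind come from the theory of geometric Eisenstein series \cite{BG02}. On the Fargues--Fontaine curve, Hamann \cite[Theorem 6.1]{Ham22} constructed them for Borel subgroups and split them under a genericity hypothesis. General parabolic subgroups are studied in \cite{HHS}. We need only the simplest case, which we prove directly, without compactifications.

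\smallskip
\noindent\emph{The degree when $r=1$.}
For formal reasons, $\cL^d\star\cW_\psi$ is a projective representation placed in some degree $m_d$, and $m_{d+n}=m_d$. So it is enough to prove $m_{d+1}\geq m_d$. This follows from a vanishing statement for the space of modifications $\E(n,d)\to\E(n,d+1)$. Ansch\"utz and Le Bras \cite[Remark 7.10]{ALB} observed that this space is cut out by one equation in a perfectoid ball, and that Artin vanishing for it would determine the degree. They left that vanishing open; for the Lubin--Tate tower, see also \cite{Mie10}. We obtain the compactly supported version by applying Artin vanishing to the \emph{complement} of the hypersurface, which is a union of smooth affinoids.

\smallskip
\noindent\emph{Generation.}
The spectral action moves every connected component of $\Bun_n$ to the component of degree $0$. There the only semistable bundle is the trivial one, and the other strata are handled by induction on $r$. So representation theory is needed only for the split group $\GL_n(F)$, where we quote standard results (theorem \ref{thm:GL}). The structure of the blocks of the inner forms comes out of the proof.

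\section*{Notation}
\begin{itemize}
\item $q$ is the cardinality of the residue field of $F$, and we fix $\sqrt q\in\Lambda$.
\item $I_F\subset W_F$ is the inertia group, and $I^\ell$ is the kernel of $I_F\to\Z_\ell(1)$. The group $I^\ell$ is normal in $W_F$ and has pro-order prime to $\ell$.
\item For a small v-stack $Y$ we write $\D(Y)=\D_{\text{\'et}}(Y,\Lambda)$, and we use the six operations of \cite{Sch17}. On $\Bun_n$ this is the category $\D_{\mathrm{lis}}(\Bun_n,\Lambda)$ of \cite{FS}.
\item For a $p$-adic reductive group $J$, $\Rep(J)$ is the category of smooth representations over $\Lambda$ and $\D(J)$ is its derived category. A block is an indecomposable direct factor of $\Rep(J)$.
\item Parabolic induction is written $\Ind$ when normalized and $\ind$ when not. For general linear groups we also write $\pi_1\times\dots\times\pi_s=\Ind(\pi_1\boxtimes\dots\boxtimes\pi_s)$.
\item Derived categories are stable $\infty$-categories, and $(-)^\omega$ denotes the compact objects. The subcategory \emph{generated} by some objects is the smallest full stable subcategory that contains them and is closed under colimits.
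\item $\epsilon_1,\dots,\epsilon_r$ is the standard basis of $\Z^r$. We put $n_{<j}=\sum_{i<j}n_i$ and $n_{>j}=\sum_{i>j}n_i$. For $S\subset\{1,\dots,r\}$ we put $\phi_S=\bigoplus_{i\in S}\phi_i$.
\end{itemize}

\section{Generalities on $\Bun_n$}

This section lists the general facts on $\Bun_n$ that we take from \cite{FS}.

\subsection{Sheaves on the strata}

For $b\in B(\G)$, write
\begin{equation}\label{eq:HN}
\E_b=\E(m_1,k_1)\oplus\dots\oplus\E(m_s,k_s),\qquad k_1/m_1>\dots>k_s/m_s .
\end{equation}
Then $J_b=\G_b(F)$ is the product of the groups $J(m_a,k_a)$, and
\begin{equation}\label{eq:dim}
\langle2\rho,\nu_b\rangle=\sum_{a<a'}(k_am_{a'}-k_{a'}m_a),\qquad
\delta_b=\prod_{a<a'}|\Nrd_a|^{-m_{a'}}|\Nrd_{a'}|^{m_a}.
\end{equation}

\begin{theorem}[{\cite[Theorem III.0.2, Proposition V.2.2, Corollary V.2.3]{FS}}]\label{thm:strata}
\leavevmode
\begin{enumerate}
\item The degree is locally constant on $\Bun_n$. The strata $i_b:\Bun_n^b\to\Bun_n$ are locally closed, and a quasicompact open substack meets finitely many of them. The semistable stratum of degree $d$ is an open substack $j_d:[*/J(n,d)]\to\Bun_n$.
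\item Taking the graded pieces of the Harder--Narasimhan filtration defines a map $\Bun_n^b\to[*/J_b]$. Pullback along it is an equivalence $\D(J_b)\simeq\D(\Bun_n^b)$.
\item Pullback is an equivalence $\D(\Bun_n)\simeq\D(\Bun_n\times\Spd\C_p)$.
\end{enumerate}
\end{theorem}

By excision, the objects $i_{b!}V$ generate $\D(\Bun_n)$. Note that $j_0=i_1$.

\subsection{Hecke operators and the spectral action}

Let $\Hck_n$ classify a degree one divisor $\Delta\in\Div^1$ and an inclusion $\E'\subset\E$ of rank $n$ bundles whose cokernel is a line bundle on $\Delta$. Let $h'$ send these data to $\E'$, and let $h$ send them to $(\E,\Delta)$. The standard Hecke operator is
\[
\T X=h_!h'^*X[n-1](\tfrac{n-1}2)\in\D(\Bun_n\times\Div^1).
\]
It raises the degree by one. We have $\Div^1=[\Spd\C_p/W_F]$. So by theorem \ref{thm:strata}(3) we may regard $\T X$ as an object of $\D(\Bun_n)$ with an action of $W_F$. We retain only the action of the abstract group $I^\ell$, and can therefore ignore Tate twists.

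\begin{theorem}[Fargues--Scholze]\label{thm:FS}
There is a $\Lambda$-linear, colimit-preserving, monoidal action of $\IndPerf(\Par_n)$ on $\D(\Bun_n)$ with the following properties.
\begin{enumerate}
\item The universal representation $\cV$, with its $W_F$-action, acts as $\T$. The line bundle $\det\cV$ acts as pushforward along the automorphism $\E\mapsto\E(1)$.
\item The ring $\OO(\Par_n)$ acts by excursion operators, and $\D(\Bun_n)=\prod_C\D^C(\Bun_n)$, where $C$ runs over the connected components of $\Par_n$. Through $j_{d!}$ we obtain an action on $\D(J(n,d))$, and direct factors $\D^C(J(n,d))$ and $\Rep^C(J(n,d))$. On an irreducible representation, $\OO(\Par_n)$ acts by evaluation at its Fargues--Scholze parameter.
\item Let $V_a\in\Rep^{C_a}(J(m_a,k_a))$ for $1\leq a\leq s$, with $\sum m_a=n$. Put $X=i^{\ren}_{b!}(\boxtimes_aV_a)$ in the situation of \eqref{eq:HN}, and put $X=\Ind(\boxtimes_aV_a)$ if the slopes $k_a/m_a$ are all equal. Then $\OO(\Par_n)$ acts on $X$ through the map $\OO(\Par_n)\to\bigotimes_a\OO(C_a)$ given by direct sum of parameters, and the action of $\OO(C_a)$ on $V_a$.
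\item Parameters are compatible with twisting by characters. In particular, unramified twists preserve $\Rep^C(J(n,d))$.
\end{enumerate}
\end{theorem}

For (1), see \cite[\S IX.2, Theorem X.0.1]{FS}. For (2), see \cite[\S IX.5]{FS} and \cite[Theorem 5.2.1]{Zou24}. Part (3) combines \cite[Proposition IX.6.2, Theorem IX.7.2, Corollary IX.7.3]{FS}, and (4) is in \cite[Theorem I.9.6]{FS}.

\begin{remark}\label{rem:weil}
By \cite[Proposition IX.6.3]{FS} and its proof, the group $\Res_{F/\Q_p}\GL_n$ has the same stack of bundles, the same stack of parameters and the same excursion operators as $\G$. The standard representation of the distinguished factor of its dual group gives the bundle $\cV$ and the operator $\T$. So its spectral action also satisfies theorem \ref{thm:FS}. We use nothing else about the action, so the proof below applies to that group word for word.
\end{remark}

\section{Stacks of $L$-parameters}

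\subsection{The connected component of $\phi$}

We describe $C_\phi$ by Clifford theory for $I^\ell\subset W_F$, in the manner of \cite[\S2.4.4]{CHT08}.

\begin{proposition}\label{prop:component}
The restriction $\phi|_{I^\ell}$ is multiplicity free. There are integers $f_i\geq1$ such that
\[
C_{\phi_i}\simeq[\Spec A_{\phi_i}/\Gm],\qquad A_{\phi_i}=\Lambda\big[\Z\times\Z_\ell/(q^{f_i}-1)\big],
\]
with trivial action. Direct sum is an isomorphism $\prod_iC_{\phi_i}\simeq C_\phi$. The $\Lambda$-points of $C_\phi$ are the sums of unramified twists of the $\phi_i$. If $\cL_i$ denotes the line bundle of weight $\epsilon_i$, then
\begin{equation}\label{eq:universal}
\cV|_{C_\phi}\simeq\bigoplus_{i=1}^r\cL_i\otimes_\Lambda\phi_i\qquad\text{as representations of }I^\ell .
\end{equation}
\end{proposition}

\begin{proof}
In a family of parameters over a $\Lambda$-algebra, $I^\ell$ acts through a finite group of order prime to $\ell$. So the multiplicities of the irreducible representations of $I^\ell$ in $\cV$ are locally constant on $\Par_n$.

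Choose an irreducible $\tau_i\subset\phi_i|_{I^\ell}$, and let $W_i\subset W_F$ be the stabilizer of its isomorphism class. This subgroup is open of finite index. Hence $W_i/I^\ell\simeq\Z_\ell\rtimes\Z$, where $1\in\Z$ acts by $q^{f_i}$ and $f_i=[W_F:W_iI_F]$.

We claim that $\tau_i$ extends to $W_i$. Write $W_i\cap I_F=I^\ell\rtimes\Z_\ell$, and choose an operator $u$ intertwining $\tau_i$ with its conjugate by a generator of $\Z_\ell$. Some $\ell$-power of $u$ is a scalar. As $x\mapsto x^\ell$ is bijective on $\Lambda^\times$, exactly one multiple of $u$ has $\ell$-power order. So $\tau_i$ has a unique smooth extension to $W_i\cap I_F$. By uniqueness, the class of this extension is fixed by $W_i$. Since $W_i/(W_i\cap I_F)\simeq\Z$, it extends further to a representation $\tilde\tau_i$ of $W_i$.

For every $\Lambda$-algebra $R$, Clifford theory now shows that
\[
N\longmapsto\Ind_{W_i}^{W_F}(\tilde\tau_i\otimes N)
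\]
is an equivalence from smooth $R[W_i/I^\ell]$-modules to smooth $R[W_F]$-modules whose $I^\ell$-constituents are conjugate to $\tau_i$. Its inverse is $\Hom_{I^\ell}(\tilde\tau_i,-)$. An irreducible representation of $\Z_\ell\rtimes\Z$ over $\Lambda$ is trivial on the normal pro-$\ell$ subgroup $\Z_\ell$, so it is an unramified character of $W_i$. Such a character extends to an unramified character of $W_F$. It follows that $\tau_i$ occurs once in $\phi_i$, and that every irreducible representation of $W_F$ containing $\tau_i$ is an unramified twist of $\phi_i$. By (A1), $\phi|_{I^\ell}$ is multiplicity free.

Consider the open and closed substack of $\Par_n$ on which $\cV|_{I^\ell}$ has the same multiplicities as $\phi|_{I^\ell}$. By the equivalence above, it classifies $r$ line bundles $\cL_i=\Hom_{I^\ell}(\tilde\tau_i,\cV)$, each with an action of $(W_i/I^\ell)^{\mathrm{ab}}\simeq\Z\times\Z_\ell/(q^{f_i}-1)$. So it is $\prod_i[\Spec A_{\phi_i}/\Gm]$. This stack is connected, because $\Z_\ell/(q^{f_i}-1)$ is a finite $\ell$-group. Hence it is $C_\phi$, and all the assertions follow.
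\end{proof}

We put $A=A_\phi=\bigotimes_iA_{\phi_i}$ and $\cL^\chi=\bigotimes_i\cL_i^{\otimes d_i}$. The ring $A$ is noetherian, and its reduced quotient is a ring of Laurent polynomials. So $\Spec A$ is connected and every invertible $A$-module is free. The category $\IndPerf(C_\phi)=\prod_{\chi}\D(A)$ has the $\cL^\chi$ as compact generators. They are pairwise orthogonal, and $\REnd(\cL^\chi)=A$.

\begin{corollary}\label{cor:generators}
The category $\D^{C_\phi}(\Bun_n)$ is generated by the objects $i^{\ren}_{b!}(V_1\boxtimes\dots\boxtimes V_s)$ of the following kind: $b$ is as in \eqref{eq:HN}, $\{1,\dots,r\}=S_1\sqcup\dots\sqcup S_s$ is a partition with $\dim\phi_{S_a}=m_a$, and $V_a\in\Rep^{C_{\phi_{S_a}}}(J(m_a,k_a))$.
\end{corollary}

\begin{proof}
The category $\D(J_b)$ is generated by the external products of the representations $\cInd_{K_a}^{J(m_a,k_a)}\Lambda$, with $K_a$ open and pro-$p$. So $\D(\Bun_n)$ is generated by objects $i^{\ren}_{b!}(\boxtimes_aV_a)$ in which each $V_a$ lies over a single component $C_a$. By theorem \ref{thm:FS}(3), such an object lies over the component that contains the image of $\prod_aC_a$. By the description of the points of $C_\phi$, this component is $C_\phi$ exactly when $C_a=C_{\phi_{S_a}}$ for some partition.
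\end{proof}

\subsection{Line bundles and the standard Hecke operator}

Since $\phi|_{I^\ell}$ is semisimple and multiplicity free, there is an element $e_j$ of the abstract group algebra $\Lambda[I^\ell]$ that acts on $\phi_j$ as a projector of rank one and kills $\phi_i$ for $i\neq j$. For an object $X$ with an action of $I^\ell$, put
\[
e_jX=\operatorname{colim}\big(X\xrightarrow{e_j}X\xrightarrow{e_j}\cdots\big).
\]
This operation preserves exact triangles and commutes with all $\Lambda$-linear colimit-preserving functors. We apply \eqref{eq:universal} to $\phi$ and to each $\phi_i$, and use theorem \ref{thm:FS}(1). This gives
\begin{align}
e_j\T X&\simeq\cL_j\star X &&\text{for }X\in\D^{C_\phi}(\Bun_n),\label{eq:eG}\\
e_j\T B&\simeq\begin{cases}\cL_j\star B&\text{if }i=j\\0&\text{if }i\neq j\end{cases}&&\text{for }B\in\D^{C_{\phi_i}}(\Bun_{n_i}).\label{eq:eM}
\end{align}
The functor $\cL_j\star-$ is an autoequivalence of $\D^{C_\phi}(\Bun_n)$, and it raises the degree by one by \eqref{eq:eG}. So it identifies the part of degree $d$ with the part of degree $d+1$. Moreover $\det\cV\simeq\cL^{(n_1,\dots,n_r)}$ on $C_\phi$, so
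\begin{equation}\label{eq:det}
\cL^{(n_1,\dots,n_r)}\text{ acts as pushforward along }\E\mapsto\E(1).
\end{equation}

\section{Modular representations}

\subsection{The Whittaker representation of $\GL_n(F)$}

We use the following known results on the split group.

\begin{theorem}\label{thm:GL}
\leavevmode
\begin{enumerate}
\item Every irreducible representation of $\GL_n(F)$ is a subquotient of a product $\pi_1\times\dots\times\pi_s$ of supercuspidal representations. If no two of the $\pi_i$ are unramified twists of each other, this product is irreducible and generic. The Fargues--Scholze parameter of a supercuspidal representation of $\GL_n(F)$ is irreducible.
\item Let $C$ be a connected component of $\Par_n$, and let $\sW_C$ be the summand of $\cInd_{\mathrm{U}(F)}^{\G(F)}\psi$ in $\Rep^C(\GL_n(F))$. Then $\sW_C$ is finitely generated and projective, it surjects onto every generic irreducible object of $\Rep^C(\GL_n(F))$, and the map $\OO(C)\to\End(\sW_C)$ is an isomorphism.
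\end{enumerate}
\end{theorem}

Part (1) is due to Vign\'eras \cite[Chapter III]{Vig96}, \cite{Vig01}; see also \cite[\S7]{MS14}. Part (2) is due to Helm \cite[\S3, Theorem 5.2, Proposition 5.3]{Hel16} and Helm--Moss \cite[Corollary 7.7]{HM18}. The correspondences in these papers agree with that of Fargues--Scholze by \cite[Theorem IX.7.4]{FS} and the discussion after it. Helm and Moss work over the Witt vectors of $\Lambda$. Their statement reduces modulo $\ell$, because $\sW_C$ is finitely generated projective and the formation of $\OO(C)$ commutes with base change \cite[Theorem I.8.2]{FS}. The theorem of Helm--Moss is also the input on the trivial stratum in \cite{Ngu25} and \cite{Zou25}.

Put $\sW_\phi=\sW_{C_\phi}$ and $\cW_\phi=i_{1!}\sW_\phi=\OO_{C_\phi}\star\cW_\psi$.

\begin{proposition}\label{prop:whittaker}
The representation $\sW_\phi$ is a projective generator of $\Rep^{C_\phi}(\GL_n(F))$. For every numbering of the $\phi_i$ we have $\sW_\phi\simeq\sW_{\phi_1}\times\dots\times\sW_{\phi_r}$.
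\end{proposition}

\begin{proof}
Let $\pi$ be an irreducible object. By theorems \ref{thm:GL}(1) and \ref{thm:FS}(3), it is a subquotient of a product of supercuspidal representations $\pi_1,\dots,\pi_r$, where the parameter of $\pi_i$ is an unramified twist of $\phi_i$. By (A1), no two of the $\pi_i$ are unramified twists of each other. So $\pi$ is the whole product and is generic. Thus $\sW_\phi$ surjects onto every irreducible object, and is a generator. Hence $\Hom(\sW_\phi,-)$ is an $A$-linear equivalence onto the category of $A$-modules. The same holds for each $\phi_i$. In particular $\sW_{\phi_i}^K=\Hom(\cInd_K\Lambda,\sW_{\phi_i})$ is finite over $A_{\phi_i}$ for every compact open $K$.

Let $Q=\sW_{\phi_1}\times\dots\times\sW_{\phi_r}$. By theorem \ref{thm:FS}(3), $Q$ lies over $C_\phi$ and $A=\bigotimes A_{\phi_i}$ acts on it through the factors. So $A$ acts faithfully on $Q$, and each $Q^K$ is finite over $A$. For a maximal ideal $\fm$ of $A$, the quotient $Q/\fm Q$ is a product $\pi_1\times\dots\times\pi_r$ as above, hence irreducible. Therefore $\Hom(\sW_\phi,Q)$ is a finite faithful $A$-module whose fibres at closed points have dimension one. By Nakayama's lemma it is invertible, hence free. So $Q\simeq\sW_\phi$.
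\end{proof}

\subsection{Blocks with a commutative endomorphism ring}

The next lemma is a form of the description of tilting complexes over a commutative ring \cite{Yek99,RZ03}.

\begin{lemma}\label{lem:tilting}
Let $J$ be a $p$-adic reductive group. Let $X\in\D(J)$ be a compact object with $\REnd(X)=A$ that generates a direct factor $\mathcal{D}$ of $\D(J)$. Then $X\simeq\Pi[-m]$ for an integer $m$ and a finitely generated projective generator $\Pi$ of a block $\mathcal{B}$. We have $\mathcal{D}=\D(\mathcal{B})$, and $N\mapsto\Pi\otimes_AN$ is an equivalence from $A$-modules to $\mathcal{B}$.
\end{lemma}

\begin{proof}
The functor $\RHom(X,-)$ identifies $\mathcal{D}$ with $\D(A)$. For a small open pro-$p$ subgroup $K$, the summand $Q$ of $\cInd_K^J\Lambda$ in $\mathcal{D}$ is non-zero. It is a finitely generated projective representation. So it corresponds to a perfect complex $N$ such that $\REnd(N)$ is concentrated in degree $0$.

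Let $\kappa$ be a residue field of $A$. The complex $\REnd_\kappa(N\otimes^{\mathbb L}\kappa)=\REnd(N)\otimes^{\mathbb L}\kappa$ has no cohomology in positive degrees. So $N\otimes^{\mathbb L}\kappa$ has cohomology in at most one degree. Hence $N$ is locally a shift of a free module. As $\Spec A$ is connected, $N=N_0[m]$ with $N_0$ projective of constant positive rank. Then $A$ is a summand of a finite power of $N_0$. So $\Pi=X[m]$ is a summand of a finite power of $Q$, and is a finitely generated projective representation.

The representations lying in $\mathcal{D}$ form a direct factor $\mathcal{B}$ of $\Rep(J)$, and $\Pi$ is a generator of it. By Morita theory $\mathcal{B}$ is the category of $A$-modules, which is indecomposable.
\end{proof}

\section{The supercuspidal case}

In this section $r=1$. We write $\cL=\cL_1$ and $J_d=J(n,d)$.

\begin{theorem}\label{thm:cuspidal}
For every $d\in\Z$ we have $\cL^d\star\cW_\phi\simeq j_{d!}\Pi_d$, where $\Pi_d$ is a finitely generated projective generator of $\Rep^{C_\phi}(J_d)$ and $A\to\End(\Pi_d)$ is an isomorphism. Every unramified twist of $\Pi_d$ is isomorphic to $\Pi_d$.
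\end{theorem}

In particular, if $\fm$ is the maximal ideal of $A$ defined by $\phi$, then $\Pi_d/\fm\Pi_d$ is the unique irreducible representation of $J_d$ with parameter $\phi$.

\subsection{The theorem up to a shift}\label{ss:shift}

By corollary \ref{cor:generators}, $\D^{C_\phi}(\Bun_n)=\prod_dj_{d!}\D^{C_\phi}(J_d)$. The functor $\cL^d\star-$ is an $A$-linear equivalence from the factor of degree $0$ to the factor of degree $d$. By proposition \ref{prop:whittaker}, it sends $\cW_\phi$ to a compact generator of $\D^{C_\phi}(J_d)$ with derived endomorphism ring $A$. Lemma \ref{lem:tilting} gives
\[
\cL^d\star\cW_\phi\simeq j_{d!}\Pi_d[-m_d],
\]
with $\Pi_d$ a finitely generated projective generator of $\Rep^{C_\phi}(J_d)$. An unramified twist of $\Pi_d$ is again a finitely generated projective object of this block, and its endomorphism ring is commutative. So it corresponds to an invertible $A$-module, and is isomorphic to $\Pi_d$.

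We have $m_0=0$, and $m_{d+n}=m_d$ by \eqref{eq:det}. To prove the theorem, it is therefore enough to show that $m_{d+1}\geq m_d$ for all $d$.

\subsection{The cohomology of a space of modifications}

\begin{lemma}\label{lem:lefschetz}
Let $\B$ be the perfectoid open unit polydisc of dimension $n$ over $\C_p^\flat$, and let $Z_f$ be the zero locus of a function $f\in\OO(\B)$. Then $H^i_c(Z_f,\Lambda)=0$ for $i<n-1$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be the coordinates and $\varpi$ a pseudo-uniformizer. Let $\B_m\subset\B$ be the closed polydisc of radius $|\varpi|^{1/m}$. The complement $U=\B\setminus Z_f$ is the increasing union of the open subsets
\[
U_m=\{x\in\B_m:|f(x)|\geq|\varpi|^m\}.
\]
Choose $N$ and a polynomial $g$ in the $x_i^{1/p^N}$ with $|f-g|\leq|\varpi|^{m+1}$ on $\B_m$. Replacing $f$ by $g$ does not change $U_m$. So $U_m$ is the perfection of a rational subdomain of a rigid polydisc. As a diamond, it is thus a smooth affinoid of pure dimension $n$, or empty.

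Artin vanishing for smooth affinoids \cite{Ber96} says that $H^i(U_m,\Lambda)=0$ for $i>n$. By Poincar\'e duality \cite[\S7.5]{Hub96}, the dual of $H^i_c(U_m,\Lambda)$ is $H^{2n-i}(U_m,\Lambda)$. So $H^i_c(U_m,\Lambda)=0$ for $i<n$. Passing to the colimit, $H^i_c(U,\Lambda)=0$ for $i<n$. The case $f=1$ gives the same vanishing for $\B$. We conclude by the exact sequence
\[
H^i_c(\B,\Lambda)\longrightarrow H^i_c(Z_f,\Lambda)\longrightarrow H^{i+1}_c(U,\Lambda).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bound}
If $\Pi$ is a finitely generated projective representation of $J_d$, then the complex $j_{d+1}^*\T j_{d!}\Pi$ is concentrated in degrees $\geq0$.
\end{proposition}

\begin{proof}
The representation $\Pi$ is a summand of a finite power of $C_c^\infty(J_d,\Lambda)$, so we may replace it by the latter. This is the $!$-pushforward of $\Lambda$ along $*\to[*/J_d]$. Let $\Delta$ be the divisor defined by the untilt $\C_p$. By base change, our complex becomes $R\Gamma_c(Z,\Lambda)[n-1]$. Here $Z$ is the space over $\C_p^\flat$ of injections $u:\E(n,d)\to\E(n,d+1)$ whose cokernel is a line bundle on $\Delta$.

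The bundle $\mathcal{H}om(\E(n,d),\E(n,d+1))$ is semistable of rank $n^2$ and slope $1/n$, so it is $\OO(1/n)^{\oplus n}$. The Banach--Colmez spaces of $\OO(1/n)$ and of $\OO(1)$ are perfectoid open unit discs \cite[Proposition II.2.5(iv)]{FS}. So the space of all maps $u:\E(n,d)\to\E(n,d+1)$ is the polydisc $\B$. The determinant of $u$ is a section of $\OO(1)$, so $u\mapsto\det u$ is given by one function on $\B$.

Let $t$ be a section of $\OO(1)$ with divisor $\Delta$. Then $u$ lies in $Z$ if and only if $\det u\in\underline{F^\times}\cdot t$. Indeed, if $u$ lies in $Z$ then $\det u$ has divisor $\Delta$. Conversely, suppose that $\det u$ has divisor $\Delta$. The cokernel of $u$ is then an $\OO_\Delta$-module with fibres of dimension one whose zeroth Fitting ideal in $\OO_\Delta$ vanishes, so it is a line bundle on $\Delta$.

We obtain a map $Z\to\underline{F^\times}$ whose fibres are zero loci $Z_f\subset\B$. By base change and lemma \ref{lem:lefschetz}, the $!$-pushforward of $\Lambda$ to the locally profinite set $F^\times$ lies in degrees $\geq n-1$. So does $R\Gamma_c(Z,\Lambda)$.
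\end{proof}

\begin{proof}[End of the proof of theorem \ref{thm:cuspidal}]
By \eqref{eq:eG} and \S\ref{ss:shift},
\[
\Pi_{d+1}[m_d-m_{d+1}]\simeq j_{d+1}^*(\cL\star j_{d!}\Pi_d)\simeq e_1\big(j_{d+1}^*\T j_{d!}\Pi_d\big).
\]
The right side lies in degrees $\geq0$ by proposition \ref{prop:bound}. So $m_{d+1}\geq m_d$.
\end{proof}

\section{Spectral actions}

We return to an arbitrary $r$. Let $\Pi_{i,d}$ be the representation of $J(n_i,d)$ that theorem \ref{thm:cuspidal} attaches to $\phi_i$.

\subsection{Eisenstein series}

Let $\Bun_P$ be the stack of flags $0=\E_0\subset\E_1\subset\dots\subset\E_r=\E$ in which $\cG_i=\E_i/\E_{i-1}$ is a vector bundle of rank $n_i$. Let $\fp$ send a flag to $\E$, and let $\fq_i$ send it to $\cG_i$. The map $\fp$ is representable in locally spatial diamonds, compactifiable, and locally of finite transcendence dimension; see \cite[Theorem IV.4.2]{FS} and its proof, or \cite[\S1.2]{HHS}. So $\fp_!$ is defined. For $B_i\in\D(\Bun_{n_i})$ we put
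\[
\Eis(B_1,\dots,B_r)=\fp_!(\fq_1^*B_1\otimes\dots\otimes\fq_r^*B_r).
\]

\begin{lemma}[Leibniz rule]\label{lem:leibniz}
The object $\T\Eis(B_1,\dots,B_r)$ has a finite $I^\ell$-equivariant filtration with graded pieces
\[
\Eis(B_1,\dots,\T B_j,\dots,B_r)[n_{<j}-n_{>j}],\qquad1\leq j\leq r .
\]
\end{lemma}

\begin{proof}
Let $Y$ classify a point $(\Delta,\E'\subset\E)$ of $\Hck_n$ together with a flag $\E'_\bullet$ in $\E'$, with graded pieces $\cG'_i$ of rank $n_i$. By base change, $\T\Eis(B_1,\dots,B_r)$ is obtained as follows: pull back $\boxtimes_iB_i$ to $Y$ along $(\cG'_i)_i$, take the $!$-pushforward along $(\E,\Delta)$, and shift by $[n-1]$.

Given $\E'_\bullet$ and $\Delta$, the choice of $\E$ is the choice of a line subbundle $\cQ=\E/\E'$ of $\E'(\Delta)|_\Delta$. Let $Y_j\subset Y$ be the locus where $\cQ$ lies in $\E'_j(\Delta)|_\Delta$ and at no point lies in $\E'_{j-1}(\Delta)|_\Delta$. The $Y_j$ are the successive differences of a chain of projective subbundles. Excision gives a filtration in $\D(\Bun_n\times\Div^1)$ with one graded piece for each $Y_j$.

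On $Y_j$, put $\E_i=\E'_i$ for $i<j$, and let $\E_i$ be the preimage of $\cQ$ in $\E'_i(\Delta)$ for $i\geq j$. This is a flag in $\E$. Its graded pieces satisfy $\cG_i=\cG'_i$ for $i\neq j$, and $\cG'_j\subset\cG_j$ has cokernel $\cQ$. So we have a map
\[
\alpha_j:Y_j\longrightarrow Y'_j=\Bun_P\times_{\Bun_{n_j}}\Hck_{n_j}=\{(\E_\bullet,\Delta,\cG'_j\subset\cG_j)\}.
\]
To lift a point of $Y'_j$ to $Y_j$ is to extend the surjection $\E_j|_\Delta\to\cG_j/\cG'_j=\cQ$ to a map $\E|_\Delta\to\cQ$. Indeed, one recovers $\E'$ as the kernel of $\E\to\cQ$, and $\E'_i$ as $\E'\cap\E_i$. Thus $\alpha_j$ is a torsor under the vector bundle $\mathcal{H}om((\E/\E_j)|_\Delta,\cQ)$ on $\Delta$, which has rank $n_{>j}$. Hence $\alpha_{j!}\Lambda\simeq\Lambda(-n_{>j})[-2n_{>j}]$.

Both maps $(\cG'_i)_i$ and $(\E,\Delta)$ factor through $\alpha_j$. By base change and the projection formula, pulling back to $Y'_j$ and pushing forward gives $\Eis(B_1,\dots,\T B_j,\dots,B_r)[1-n_j]$, up to a Tate twist. The total shift for $Y_j$ is therefore
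\[
(n-1)-2n_{>j}+(1-n_j)=n_{<j}-n_{>j}.\qedhere
\]
\end{proof}

When the slopes decrease, Eisenstein series are parabolic inductions (compare \cite[\S2.2]{HHS}).

\begin{lemma}\label{lem:dominant}
Suppose that $\chi=(d_1,\dots,d_r)$ satisfies $d_1/n_1\geq\dots\geq d_r/n_r$. Let $P_\chi\subset J_\chi$ be the upper triangular parabolic subgroup with Levi factor $\prod_iJ(n_i,d_i)$. For $V_i\in\Rep(J(n_i,d_i))$ we have
\[
\Eis(j_{d_1!}V_1,\dots,j_{d_r!}V_r)\simeq i_{b_\chi!}\ind_{P_\chi}^{J_\chi}(V_1\boxtimes\dots\boxtimes V_r).
\]
\end{lemma}

\begin{proof}
The sheaf $\bigotimes_i\fq_i^*j_{d_i!}V_i$ is extended by zero from the open substack $\Bun_P^\chi$ where each $\cG_i$ is semistable of degree $d_i$. On this substack, merging the steps of equal slope gives the Harder--Narasimhan filtration of $\E$. So $\fp$ maps $\Bun_P^\chi$ to the stratum $b_\chi$.

A family in this stratum has a unique Harder--Narasimhan filtration, and its graded pieces are pro-\'etale locally of the form $\OO(\lambda)^{\oplus k}$ \cite[Theorem II.2.19]{FS}. Lifting the family to $\Bun_P^\chi$ means choosing in each graded piece a flag whose subquotients are semistable of slope $\lambda$ and have the prescribed ranks. In $\OO(\lambda)^{\oplus k}$ these are the flags of subspaces over the division algebra $\End(\OO(\lambda))$. Therefore
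\[
\Bun_P^\chi\simeq\Bun_n^{b_\chi}\times_{[*/J_\chi]}[*/P_\chi].
\]
The map $[*/P_\chi]\to[*/J_\chi]$ is proper, and pushforward along it is $\ind_{P_\chi}^{J_\chi}$. The lemma follows by base change.
\end{proof}

\subsection{Spectral action on the Whittaker sheaf}

\begin{theorem}\label{thm:action}
Let $\chi=(d_1,\dots,d_r)\in\Z^r$. Let $\Pi_\chi$ be the normalized induction of $\boxtimes_i\Pi_{i,d_i}$ to $J_\chi$, along any parabolic subgroup with Levi factor $\prod_iJ(n_i,d_i)$. Then
\[
\cL^\chi\star\cW_\phi\simeq i^{\ren}_{b_\chi!}\Pi_\chi .
\]
\end{theorem}

\begin{proof}
Fix any numbering of the $\phi_i$. For $\chi\in\Z^r$ put
\[
E_\chi=\Eis(\cL_1^{d_1}\star\cW_{\phi_1},\dots,\cL_r^{d_r}\star\cW_{\phi_r}),\qquad
w(\chi)=\sum_{i<j}(d_in_j-d_jn_i).
\]
The function $w$ is linear, with $w(\epsilon_j)=n_{>j}-n_{<j}$ and $w(n_1,\dots,n_r)=0$. We claim that
\begin{equation}\label{eq:claim}
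\cL^\chi\star\cW_\phi\simeq E_\chi[-w(\chi)]\qquad\text{for all }\chi\in\Z^r .
\end{equation}

For $\chi=0$, lemma \ref{lem:dominant} gives $E_0\simeq i_{1!}\ind(\boxtimes_i\sW_{\phi_i})$. Each $\sW_{\phi_i}=\Pi_{i,0}$ is isomorphic to its unramified twists, so we may replace $\ind$ by $\Ind$. Then $E_0\simeq\cW_\phi$ by proposition \ref{prop:whittaker}.

Suppose that \eqref{eq:claim} holds for $\chi$, and apply $e_j\T$ to both sides. By \eqref{eq:eG}, the left side becomes $\cL^{\chi+\epsilon_j}\star\cW_\phi$. By \eqref{eq:eM}, the operation $e_j$ kills every graded piece in lemma \ref{lem:leibniz} except the $j$-th, and turns that piece into $E_{\chi+\epsilon_j}[-w(\epsilon_j)]$. So \eqref{eq:claim} holds for $\chi+\epsilon_j$. It also holds for $\chi-(n_1,\dots,n_r)$. This follows from \eqref{eq:det} for $\phi$ and for the $\phi_i$, because $\Eis$ commutes with twisting all bundles by $\OO(-1)$. These two moves lead from $0$ to every element of $\Z^r$, which proves the claim.

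Now fix $\chi$. Choose the numbering so that $d_1/n_1\geq\dots\geq d_r/n_r$ and $P_\chi$ is the given parabolic subgroup. Then $w(\chi)=\langle2\rho,\nu_{b_\chi}\rangle$ by \eqref{eq:dim}. Theorem \ref{thm:cuspidal} and lemma \ref{lem:dominant} give
\[
E_\chi\simeq i_{b_\chi!}\ind_{P_\chi}^{J_\chi}(\boxtimes_i\Pi_{i,d_i})\simeq i_{b_\chi!}(\delta_{b_\chi}^{-1/2}\otimes\Pi_\chi).
\]
The second isomorphism holds because each $\Pi_{i,d_i}$ is isomorphic to its unramified twists. Together with \eqref{eq:claim}, this is the theorem.
\end{proof}

\section{The categorical equivalence}

\begin{proof}[Proof of theorem \ref{thm:main}]
Consider the colimit-preserving functor
\[
\Phi:\IndPerf(C_\phi)\longrightarrow\D^{C_\phi}(\Bun_n),\qquad\mathcal{M}\longmapsto\mathcal{M}\star\cW_\psi=\mathcal{M}\star\cW_\phi .
\]

\smallskip
\noindent\textbf{Step 1:} $\Phi$ is fully faithful.

Since $i_1$ is an open immersion and $\sW_\phi$ is finitely generated projective, $\cW_\phi$ is compact. Each $\cL^\chi$ acts by an autoequivalence, so each $\Phi(\cL^\chi)$ is compact. For $\chi,\eta\in\Z^r$, theorem \ref{thm:action} gives
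\[
\RHom\big(\Phi(\cL^\chi),\Phi(\cL^{\chi+\eta})\big)=\RHom(\cW_\phi,\cL^\eta\star\cW_\phi)=\RHom\big(\sW_\phi,i_1^*i^{\ren}_{b_\eta!}\Pi_\eta\big).
\]
If $\eta\neq0$, the bundle $\E_{b_\eta}$ is non-trivial, so this complex vanishes. If $\eta=0$, the natural map from $A$ to it is an isomorphism by theorem \ref{thm:GL}(2). Thus $\Phi$ is fully faithful on a set of compact generators and sends them to compact objects. So it is fully faithful.

\smallskip
\noindent\textbf{Step 2:} $\Phi$ is essentially surjective.

We use induction on $r$. The essential image of $\Phi$ is the subcategory generated by the objects $i^{\ren}_{b_\chi!}\Pi_\chi$. It is stable under $\cL_1^{\pm1}\star-$, and these functors identify the parts of $\D^{C_\phi}(\Bun_n)$ of consecutive degrees. So it suffices to show that the image contains each generator $i^{\ren}_{b!}(V_1\boxtimes\dots\boxtimes V_s)$ of corollary \ref{cor:generators} for which $\E_b$ has degree $0$.

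If $s=1$, then $\E_b$ is the trivial bundle, and proposition \ref{prop:whittaker} applies. This is the only case when $r=1$.

If $s\geq2$, each $\phi_{S_a}$ satisfies (A1) and has fewer than $r$ summands. Apply the induction hypothesis to $j_{k_a!}V_a$ and restrict to the semistable stratum. We find that $V_a$ lies in the subcategory generated by the $\Pi_{\chi_a}$, for those $\chi_a\in\Z^{S_a}$ with $\E_{b_{\chi_a}}\simeq\E(m_a,k_a)$. Any choice of such $\chi_a$ defines an element $\chi\in\Z^r$ with $b_\chi=b$ and $\Pi_\chi=\boxtimes_a\Pi_{\chi_a}$. So $i^{\ren}_{b!}(\boxtimes_aV_a)$ lies in the image of $\Phi$.

Hence $\Phi$ is an equivalence. Passing to compact objects completes the proof of (2).

\smallskip
\noindent\textbf{Step 3:} The blocks.

Fix $b$. The objects $V$ with $i^{\ren}_{b!}V\in\D^{C_\phi}(\Bun_n)$ form a direct factor of $\D(J_b)$. Applying $i_b^*$ to the generators of step 2, we see that this factor is generated by the $\Pi_\chi$ with $b_\chi=b$. The functor $i^{\ren}_{b!}$ is fully faithful and preserves colimits. So by step 1 these $\Pi_\chi$ are compact and pairwise orthogonal, and $\REnd(\Pi_\chi)=A$. Each of them therefore generates a direct factor of $\D(J_b)$. By lemma \ref{lem:tilting}, the representation $\Pi_\chi$ is a finitely generated projective generator of a block $\mathcal{B}_\chi$, and $N\mapsto\Pi_\chi\otimes_AN$ is an equivalence from $A$-modules to $\mathcal{B}_\chi$.

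Here $A$ acts on $i^{\ren}_{b_\chi!}\Pi_\chi$ by excursion operators. By theorem \ref{thm:FS}(3), this is the action of $\bigotimes_iA_{\phi_i}$ on the factors $\Pi_{i,d_i}$. Let $\fm$ be the maximal ideal of a point $\phi'=\bigoplus_i\phi'_i$ of $C_\phi$. By theorem \ref{thm:cuspidal} and the exactness of induction, $\Pi_\chi/\fm\Pi_\chi$ is induced from the irreducible representations of the groups $J(n_i,d_i)$ with parameters $\phi'_i$. It is irreducible, because it corresponds to $A/\fm$. For $\phi'=\phi$ it is $\pi_\chi$. So $\pi_\chi$ is irreducible and $\mathcal{B}_\chi=\Rep(\fs_\chi)$.

\smallskip
\noindent\textbf{Step 4:} Conclusion.

The functors $N\mapsto\Phi(\cL^\chi\otimes_AN)$ and $N\mapsto i^{\ren}_{b_\chi!}(\Pi_\chi\otimes_AN)$ on $\D(A)$ are both left adjoint to $\RHom(\Phi(\cL^\chi),-)$. So they are isomorphic. Taking for $N$ the residue field at $\phi$ gives $\cL^\chi\star\cF_0\simeq\cF_\chi$. This proves (3). Finally, $\Phi$ carries the decomposition $\IndPerf(C_\phi)=\prod_\chi\D(A)$ to the first decomposition in (1). The second follows by passing to compact objects.
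\end{proof}

\begin{thebibliography}{GHILZ}

\bibitem[ALB]{ALB} J.~Ansch\"utz and A.-C.~Le Bras, \emph{Averaging functors in Fargues' program for $\GL_n$}, arXiv:2104.04701.

\bibitem[Ber96]{Ber96} V.~Berkovich, \emph{Vanishing cycles for formal schemes. II}, Invent. Math. \textbf{125} (1996), 367--390.

\bibitem[BG02]{BG02} A.~Braverman and D.~Gaitsgory, \emph{Geometric Eisenstein series}, Invent. Math. \textbf{150} (2002), 287--384.

\bibitem[CHT08]{CHT08} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008), 1--181.

\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GHILZ]{GHILZ} I.~Gleason, L.~Hamann, A.~B.~Ivanov, J.~Louren\c{c}o and K.~Zou, \emph{On the schematic and analytic constructions of the local Langlands category}, arXiv:2606.02799.

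\bibitem[Ham22]{Ham22} L.~Hamann, \emph{Geometric Eisenstein series, intertwining operators, and Shin's averaging formula}, arXiv:2209.08175.

\bibitem[HHS]{HHS} L.~Hamann, D.~Hansen and P.~Scholze, \emph{Geometric Eisenstein series I: finiteness theorems}, arXiv:2409.07363.

\bibitem[Han]{Han} D.~Hansen, \emph{On the supercuspidal cohomology of basic local Shimura varieties}, preprint.

\bibitem[HaM26]{HaM26} D.~Hansen and L.~Mann, \emph{The categorical local Langlands conjecture}, preprint, 2026.

\bibitem[Hel16]{Hel16} D.~Helm, \emph{Whittaker models and the integral Bernstein center for $\GL_n$}, Duke Math. J. \textbf{165} (2016), 1597--1628.

\bibitem[HM18]{HM18} D.~Helm and G.~Moss, \emph{Converse theorems and the local Langlands correspondence in families}, Invent. Math. \textbf{214} (2018), 999--1022.

\bibitem[Hub96]{Hub96} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

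\bibitem[Mie10]{Mie10} Y.~Mieda, \emph{Non-cuspidality outside the middle degree of $\ell$-adic cohomology of the Lubin--Tate tower}, Adv. Math. \textbf{225} (2010), 2287--2297.

\bibitem[MS14]{MS14} A.~M\'inguez and V.~S\'echerre, \emph{Repr\'esentations lisses modulo $\ell$ de $\GL_m(D)$}, Duke Math. J. \textbf{163} (2014), 795--887.

\bibitem[Ngu23]{Ngu23} K.~H.~Nguyen, \emph{On categorical local Langlands program for $\GL_n$}, arXiv:2309.16505.

\bibitem[Ngu25]{Ngu25} K.~H.~Nguyen, \emph{Categorical local Langlands and torsion classes of some Shimura varieties}, arXiv:2505.10724.

\bibitem[RZ03]{RZ03} R.~Rouquier and A.~Zimmermann, \emph{Picard groups for derived module categories}, Proc. London Math. Soc. \textbf{87} (2003), 197--225.

\bibitem[Sch17]{Sch17} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[Vig96]{Vig96} M.-F.~Vign\'eras, \emph{Repr\'esentations $\ell$-modulaires d'un groupe r\'eductif $p$-adique avec $\ell\neq p$}, Progress in Mathematics 137, Birkh\"auser, 1996.

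\bibitem[Vig01]{Vig01} M.-F.~Vign\'eras, \emph{Correspondance de Langlands semi-simple pour $\GL(n,F)$ modulo $\ell\neq p$}, Invent. Math. \textbf{144} (2001), 177--223.

\bibitem[Yek99]{Yek99} A.~Yekutieli, \emph{Dualizing complexes, Morita equivalence and the derived Picard group of a ring}, J. London Math. Soc. \textbf{60} (1999), 723--746.

\bibitem[Zou24]{Zou24} K.~Zou, \emph{The categorical form of Fargues' conjecture for tori}, arXiv:2202.13238.

\bibitem[Zou25]{Zou25} K.~Zou, \emph{Categorical local Langlands for $\GL_n$ for parameters of Langlands-Shahidi type with integral coefficients}, arXiv:2504.06499.

\end{thebibliography}

\end{document}
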